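\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\MI}{\operatorname{I}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\bB}{\mathbf B}
\numberwithin{equation}{section}

\title{The Optimal Order of Entropy Expansion for\\ Polynomial Images of Frostman Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a real polynomial of degree $d$ that is not a function of one affine coordinate, and let $(X,Y)$ be a possibly dependent pair with a joint Frostman bound of exponent $s$. At resolution $2^{-n}$, either the average marginal entropy or the entropy of $X+Y$ or of $f(X,Y)$ exceeds $sn$ by a positive multiple of $n$. We determine the order of this gain for all $0<s\le1/2$ and all $d$: the optimal value lies between $s/(3d+8)$ and $s/(2d-1)$. The previous lower bound was $s^2/(64d)$. The result follows from an Elekes-type inequality with a penalty for the marginal entropies, whose coefficient $3d/4+1$ is optimal up to an additive constant. Under conditional Frostman bounds we obtain the coefficient $\min\{7s/6,(1+2s)/3\}$ for all $0<s<1$, and a version for arbitrary unequal exponents. The main tool is a lower bound for the mutual information between a random point and a random curve through it, derived from the Furstenberg set theorem and Mann's theorem on sumsets. We also show that expansion fails for every excluded polynomial.
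\end{abstract}

\tableofcontents

\section{Introduction, definitions, and main results}

\subsection{Background and motivation}

The sum--product phenomenon says that a well-spread subset of the line cannot have small images under two unrelated algebraic operations. Its single-scale form was formulated by Katz and Tao \cite{KT} and proved by Bourgain \cite{B}. Raz and Zahl \cite{RZ} extended it to general polynomials. Iosevich, Pham, Quan, Senger and Xue \cite{I1} proved an entropy version for the observables $X+Y$ and $f(X,Y)$, in which $X$ and $Y$ may be dependent. Their gain is positive for all $0<s<1$. They made it explicit in ranges above $s=2/3$ by means of a Fourier integral estimate of M.-Q.~Pham \cite{P}.

The closest earlier work is the sequel \cite{I2} by the same authors. It gives explicit gains for every $s$, using the incidence theorem of O'Regan, Wu and Yi \cite{OWY}. It also finds the sharp coefficients $(1+3s)/4$ for $s\ge3/4$ under joint bounds and $(1+2s)/3$ for $s\ge2/3$ under conditional bounds. The least understood case is the joint one with $s\le1/2$. There the law may concentrate near a curve along which $f$ degenerates, and the gain in \cite{I2} is $s^2/(64d)$. We show that the true order is $s/d$. The same method improves the gains of \cite{I2} for all $s\le2/3$ under joint bounds and all $s<2/3$ under conditional bounds.

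\subsection{Definitions and main results}

Logarithms are to base two. Put $D_nz=2^{-n}\lfloor2^nz\rfloor$ and $H_n(Z)=H(D_nZ)$, and write $\MI(\cdot\,;\cdot)$ for mutual information. All laws are supported in a fixed bounded set. The terms $O(1)$ may depend on this set, $f$, the exponents, the Frostman constants and $\varepsilon$, but not on $n$ or on the law.

\begin{definition}[Frostman conditions, \cite{I1}]
A real random variable $X$ is $(s,C)$-Frostman if $\PP(X\in I)\le C|I|^s$ for all intervals of length at most one. A pair is jointly $(s,s,C)$-Frostman if $\PP(X\in I,Y\in J)\le C|I|^s|J|^s$ for all such intervals. It is conditionally $(s_1,C_1;s_2,C_2)$-Frostman if, almost surely, the law of $X$ given $Y$ is $(s_1,C_1)$-Frostman and the law of $Y$ given $X$ is $(s_2,C_2)$-Frostman.
\end{definition}

As in \cite{I1}, let $\mathfrak E_3$ be the family of polynomials $h(ax+by+c)$ with $h\in\mathbb R[t]$. A polynomial lies outside $\mathfrak E_3$ exactly when $f_x$ and $f_y$ are linearly independent over $\mathbb R$. In that case $\deg f\ge2$ and $\theta=f_x/f_y$ is nonconstant. Set $S=X+Y$, $F=f(X,Y)$ and
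\[
 M_n=\max\{H_n(S),H_n(F)\},\qquad
 M_n^{\rm j}=\max\Bigl\{\frac{H_n(X)+H_n(Y)}2,\,M_n\Bigr\}.
\]

\begin{theorem}[Joint Frostman laws]\label{thm:joint}
Let $f\notin\mathfrak E_3$ have degree $d$, and let $0<s<1$. Put $\Lambda=\frac{3d}4+1$ if $s\le\frac12$, and $\Lambda=\frac94$ if $s>\frac12$. For every $\varepsilon>0$, every jointly $(s,s,C)$-Frostman pair satisfies
\begin{equation}\label{eq:main}
 H_n(S)+H_n(F)+\Lambda\bigl(H_n(X)+H_n(Y)-2sn\bigr)
 \ge\Bigl(\min\Bigl\{\frac{5s}2,1+s\Bigr\}-\varepsilon\Bigr)n-O(1).
\end{equation}
Consequently $M_n^{\rm j}\ge(s+\Delta-\varepsilon)n-O(1)$, where
\[
 \Delta=\frac{s}{3d+8}\quad(s\le\tfrac12),\qquad
 \Delta=\frac{\min\{s,2-2s\}}{13}\quad(s>\tfrac12).
\]
\end{theorem}

For $s\le1/2$, both conclusions are close to optimal in every degree.

\begin{theorem}[Sharpness in the degree]\label{thm:sharp}
Let $0<s\le\frac12$, $d\ge2$ and $f=x(x+y)^{d-1}$. There is an absolute constant $C$ with the following properties.
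\begin{enumerate}[label=\textup{(\roman*)}]
\item Inequality \eqref{eq:main} fails for jointly $(s,s,C)$-Frostman laws if $\Lambda$ is replaced by any positive number below $\frac{3d}4-\frac14$.
\item For every $n$, some jointly $(s,s,C)$-Frostman pair has $M_n^{\rm j}\le\bigl(s+\frac s{2d-1}\bigr)n+O(1)$.
\end{enumerate}
\end{theorem}

Thus the best penalty in \eqref{eq:main} is $3d/4+O(1)$. The best gain valid for all polynomials of degree $d$ is determined up to the factor $(3d+8)/(2d-1)$, which tends to $3/2$. A gain independent of the degree exists if and only if $s>1/2$.

\begin{theorem}[Conditional Frostman laws]\label{thm:cond}
Let $f\notin\mathfrak E_3$ and $0<s_1,s_2<1$, and put $\bar s=(s_1+s_2)/2$. For every $\varepsilon>0$, every conditionally $(s_1,C_1;s_2,C_2)$-Frostman pair satisfies
\[
 M_n\ge\Bigl(\bar s+\min\Bigl\{\frac{\max\{s_1,s_2\}}6,\frac{1-\bar s}3\Bigr\}-\varepsilon\Bigr)n-O(1).
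\]
For $s_1=s_2=s$ the leading coefficient is $\min\{7s/6,(1+2s)/3\}$.
\end{theorem}

For unequal exponents, \cite{I1} requires $s_1+s_2>4/3$ and gives the smaller gain $\frac15\min\{\bar s-\frac23,1-\bar s\}$. Finally, \cite{I1} shows that expansion fails for the members of $\mathfrak E_3$ with algebraic direction and leaves the others open. Proposition~\ref{prop:exc} shows that it fails for all of them.

\subsection{Comparison with earlier bounds}

The table lists gains over $s$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llccc}
hypothesis & range & gain in \cite{I2} & gain here & upper bound\\ \hline
joint & $0<s\le\frac12$ & $s^2/(64d)$ & $s/(3d+8)$ & $s/(2d-1)$\\
joint & $\frac12<s\le\frac23$ & $s/16$ & $s/13$ & $(1-s)/4$\\
conditional & $0<s\le0.58$ & $4s/31$ & $s/6$ & $\min\{s/2,(1-s)/3\}$
\end{tabular}
\end{center}
The upper bounds $(1-s)/4$ and $(1-s)/3$ are from \cite{I2}, and $s/2$ is Proposition~\ref{prop:half}. Our joint gain exceeds that of \cite{I2} for all $s<29/42$, and our conditional gain does so for all $s<2/3$. For $s\ge2/3$, Theorem~\ref{thm:cond} recovers the sharp coefficient of \cite{I2}. For independent inputs, the bound $\min\{5s/2,1+s\}$ for $H_n(S)+H_n(F)$ is also proved there.

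\begin{remark}[What is not proved]
We do not determine the exact optimal gain for small $s$. The remaining factor $3/2$ has a simple source. When $X$, $Y$ and $S$ all have entropy about $sn$, \eqref{eq:main} gives $H_n(F)\gtrsim\frac32sn$ to leading order, whereas our example allows $H_n(F)$ to be as large as $2sn$.
\end{remark}

\subsection{Overview of the proofs}

Following Elekes \cite{E}, in the entropic form used in \cite{I2}, we take two conditionally independent copies of $X$ given $Y$. They produce a random point on a random curve. Small output entropies force the mutual information between the point and the curve to be small.

Theorem~\ref{thm:inc} bounds this mutual information from below. Its only nonconcentration hypothesis is a Frostman condition on anisotropic boxes of point--curve pairs, and it needs no two-ends condition. The boxes and their limiting branching function are adapted from Cohen, Pohoata and Zakharov \cite{CPZ}. On short ranges of scales, the Furstenberg set theorem shows that branching at scale $a$ along curves and at scale $b$ among directions creates information at scale $a+b$. Mann's theorem, applied to sets of scales, turns this local rule into a global bound.

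Under joint bounds the law may lie at distance $r=2^{-wn}$ from a degeneracy curve. As observed in the critical-layer lemma of \cite{I1}, this costs $swn$ bits of marginal entropy. We rescale the curves on a square of side about $r$. A Wronskian argument shows that at most $dwn$ scales are lost. Each lost scale costs only $3s/2$ bits of information, and this gives the order $s/d$.

\section{The Furstenberg and Mann inputs}

\subsection{The Furstenberg set theorem}

A nonempty family of dyadic $\Delta$-cubes is a $(\Delta,t,C)$-set if each ball of radius $\rho\in[\Delta,1]$ meets at most a proportion $C\rho^t$ of them. Affine functions are identified with their coefficient vectors. The next result is the discretized theorem of Ren and Wang \cite{RW}, which builds on Orponen and Shmerkin \cite{OS}. We use the form in \cite[Theorem~1.11]{OPY}, specialized to lines.

\begin{proposition}\label{prop:RW}
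Let $0<\kappa\le1$, $0\le t\le2$, $\eta>0$ and $C_0\ge1$. There is $\epsilon>0$ such that the following holds for all small $\Delta$. Take a $(\Delta,t,\Delta^{-\epsilon})$-set of affine functions with coefficients bounded by $C_0$. For each of them, take a $(\Delta,\kappa,\Delta^{-\epsilon})$-set of at least $M$ dyadic $\Delta$-squares within distance $C_0\Delta$ of its graph over $[0,1]$. Then the total number of distinct squares is at least $\Delta^{\eta-\min\{t,(t+\kappa)/2,1\}}M$.
\end{proposition}

The constant $C_0$ is accommodated by a fixed rescaling. By dyadic pigeonholing, a probability measure satisfying a Frostman bound down to scale $\Delta$ yields such a set, at the cost of a factor $O(\log(1/\Delta))$. Up to the same factor, the cardinality of the set is at least the reciprocal of the largest mass of a $\Delta$-cube.

\subsection{Mann's theorem and a weighted consequence}

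Mann's theorem \cite{M} says the following. Let $A,G$ be sets of nonnegative integers containing $0$, with $|A\cap[1,y]|\ge\kappa y$ and $|G\cap[1,y]|\ge\beta y$ for $1\le y\le N$. Then $|(A+G)\cap[1,N]|\ge\min\{1,\kappa+\beta\}N$.

The same statement holds for Lebesgue measure on $[0,h]$, when $A,G\subset[0,\infty)$ are finite unions of closed intervals containing $0$. To see this, apply the theorem to $\{j\ge0:\operatorname{dist}(j/N,A)\le1/N\}$ and the corresponding set for $G$, and let $N\to\infty$.

\begin{lemma}\label{lem:mann}
Let $0<\beta<1$, and let $A,B,\Gamma:[0,h]\to[0,1]$ be measurable. Suppose that $\int_0^yA>0$, $\int_0^yB>0$ and $\int_0^y\Gamma\ge\beta y$ for all $0<y\le h$. Suppose also that
\begin{equation}\label{eq:three}
 A(a)+B(b)+\Gamma(h-a-b)\le1
\end{equation}
for almost every $(a,b)$ with $a+b<h$ at which all three terms are positive. Then $\int_0^hA+\int_0^hB\le(1-\beta)h$.
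\end{lemma}

\begin{proof}
We first treat sets. Let $\mathsf A,\mathsf B,\mathsf G\subset[0,h]$ be finite unions of closed intervals containing $0$. Assume that $h\notin\mathsf A+\mathsf B+\mathsf G$ and $|\mathsf G\cap[0,y]|\ge\beta y$ for $y\le h$. The greatest convex minorant of $y\mapsto|\mathsf A\cap[0,y]|$ is polygonal, with vertices $0=y_0<\dots<y_k=h$ and increasing slopes $\kappa_0,\dots,\kappa_{k-1}$. For $j<k$ we have $|\mathsf A\cap[y_j,y_j+y]|\ge\kappa_jy$, and $y_j\in\mathsf A$ because $j=0$ or $\kappa_j>0$. Mann's theorem gives
\[
 |(\mathsf A+\mathsf G)\cap[y_j,y_{j+1}]|\ge\min\{1,\kappa_j+\beta\}(y_{j+1}-y_j).
\]
If $\kappa_{k-1}+\beta\ge1$, the closed set $\mathsf A+\mathsf G$ contains $h$, which is impossible since $0\in\mathsf B$. Hence $|(\mathsf A+\mathsf G)\cap[0,h]|\ge|\mathsf A|+\beta h$. This set is disjoint from $h-\mathsf B$, so $|\mathsf A|+|\mathsf B|\le(1-\beta)h$.

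Now consider functions. Set each one equal to zero off its Lebesgue points in $(0,h)$. Then \eqref{eq:three} holds at every point where the three terms are positive. For an integer $N$ put
\[
 \mathsf A=\{x:0<\{Nx/h\}<A(x)\},
\]
where braces denote the fractional part, and define $\mathsf B,\mathsf G$ in the same way from $B,\Gamma$. If $h\in\mathsf A+\mathsf B+\mathsf G$, three fractional parts would sum to an integer in $(0,1)$. So $h$ is not in the sumset. As $N\to\infty$, we have $|\mathsf A\cap[0,y]|\to\int_0^yA$ uniformly in $y$, and similarly for the other two sets. These properties persist if we pass to large compact subsets and then to small closed neighborhoods. We may therefore assume that the sets are finite unions of closed intervals.

Fix $0<\beta'<\beta$, and let $y_*$ minimize $|\mathsf G\cap[0,y]|-\beta'y$ on $[0,h]$. The numbers $\min\mathsf A$, $\min\mathsf B$ and $y_*$ are $o(1)$, and $y_*\in\mathsf G$. Translate these three points to $0$, decrease $h$ by their sum, and truncate the sets. The first part applies with $\beta'$. Let $N\to\infty$ and then $\beta'\to\beta$.
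\end{proof}

\section{An incidence inequality for mutual information}\label{sec:inc}

\subsection{Boxes of point--curve pairs}

Following \cite{OPY}, call $\mathcal F\subset C^2([0,1])$ \emph{$\mathfrak T$-transversal} if
\[
 \|u\|_{C^2}\le\mathfrak T,\qquad
 \|u-v\|_{C^2}\le\mathfrak T\bigl(|u(t)-v(t)|+|\dot u(t)-\dot v(t)|\bigr)
 \qquad(u,v\in\mathcal F,\ t\in[0,1]).
\]
Let $(T,U)$ be a random element of $[0,1]\times\mathcal F$. For integers $a,b\ge0$ and $\max\{a,b\}\le c\le a+b$, define the label
\[
 \bB(a,b,c)=\bigl(D_aT,\ D_b\dot U(D_aT),\ D_cU(D_aT)\bigr).
\]
Two pairs $(t_1,u_1)$ and $(t_2,u_2)$ with the same label satisfy
\begin{equation}\label{eq:close}
 |t_1-t_2|\lesssim2^{-a},\qquad
 \|u_1-u_2\|_{C^2}\lesssim2^{-b},\qquad
 |u_1(t_1)-u_2(t_1)|\lesssim2^{-c}.
\end{equation}
Conversely, the pairs related to a given pair by \eqref{eq:close} have $O(1)$ labels. Both facts follow from transversality and $b\le c\le a+b$.

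Order triples coordinatewise, and let $p\vee q$ be their maximum. By \eqref{eq:close}, the labels $(\bB_p,\bB_q)$ and $\bB_{p\vee q}$ determine each other up to $O(1)$ values. Also $\bB_p$ determines $\bB_q$ up to $O(2^{|p-q|_1})$ values. Up to $O(1)$ values, $\bB(m,0,m)$ is the $2^{-m}$-square containing the point $(T,U(T))$, and $\bB(0,m,m)$ is the $2^{-m}$-cell containing the curve $U$.

\begin{theorem}\label{thm:inc}
Let $\mathfrak T\ge1$, $0<\gamma\le1$ and $\varepsilon>0$. Suppose that, for all integers $0\le a,b\le m$, every value of $\bB(a,b,\max\{a,b\})$ has probability at most $K2^{-\gamma(a+b)}$. Then
\[
 \MI\bigl(\bB(m,0,m);\bB(0,m,m)\bigr)\ge(\gamma-\varepsilon)m-\log K-O_{\mathfrak T,\gamma,\varepsilon}(1).
\]
\end{theorem}

The proof occupies the rest of this section. We may assume $\gamma<1$.

\subsection{A limiting entropy function}

Suppose that the theorem fails. Mutual information is nonnegative and $K\gtrsim1$. Hence there is a sequence of counterexamples with $m\to\infty$, $m^{-1}\log K\to k\in[0,1]$, and mutual information at most $(\gamma-k-\varepsilon+o(1))m$. Put
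\[
 \cD=\{(a,b,c):a,b\ge0,\ \max\{a,b\}\le c\le\min\{a+b,1\}\}.
\]
For $p\in\cD$, let $\bB_p$ now denote the label at $mp$, rounded to an integer triple.

Choose a net of at most $\sqrt m$ points of $\cD$ with mesh $o(1)$. Classify samples by the integer parts of the informations $-\log\PP(\bB_p=\cdot)$ for $p$ in the net. Samples with some information above $4m$ have total probability $o(1)$, and the others form $2^{o(m)}$ classes. Conditioning on the class raises the mutual information by at most $o(m)$. So some class of probability $2^{-o(m)}$ still has mutual information at most $(\gamma-k-\varepsilon+o(1))m$. Condition on this class.

After passing to a subsequence, there is a nondecreasing function $\cH$ on $\cD$, $1$-Lipschitz for the $\ell^1$ norm, such that uniformly in $p$,
\begin{equation}\label{eq:flat}
 \bB_p\text{ takes at most }2^{(\cH(p)+o(1))m}\text{ values, each of probability at most }2^{-(\cH(p)-o(1))m}.
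\end{equation}
In particular $H(\bB_p)/m\to\cH(p)$. Since conditioning reduces entropy,
\begin{equation}\label{eq:sub}
 \cH(q\vee p')-\cH(q)\le\cH(p')-\cH(p)\qquad(p\le q,\ p\le p').
\end{equation}
Our assumptions become
\begin{gather}
 \cH(a,b,c)\ge\gamma(a+b)-k\quad\text{on }\cD,\label{eq:hyp}\\
 \cH(1,0,1)+\cH(0,1,1)-\cH(1,1,1)\le\gamma-k-\varepsilon.\label{eq:contra}
\end{gather}

\subsection{Fiber profiles and a monotone potential}

For $0\le a\le a'\le c$ and $0\le b\le b'\le c$, put
\[
 \mathsf a_c(a,a')=\cH(a',c-a,c)-\cH(a,c-a,c),\qquad
 \mathsf b_c(b,b')=\cH(c-b,b',c)-\cH(c-b,b,c).
\]
By \eqref{eq:sub}, these interval functions are subadditive. Let $\alpha_c[a,a']$ be the supremum of $\sum_j\mathsf a_c(a_j,a_{j+1})$ over partitions of $[a,a']$. Define $\beta_c[b,b']$ similarly. These are additive, and $\alpha_c(a)=\alpha_c[0,a]$ and $\beta_c(b)=\beta_c[0,b]$ are nondecreasing and $1$-Lipschitz. They measure branching along curves and among directions, as seen at scale $c$.

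\begin{lemma}\label{lem:pot}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The quantity $\alpha_c[a,a']$ is nonincreasing in $c\ge a'$. If $c_0\le c$ and $a'+b_0\le c$, then
\[
 \alpha_c[a,a']\le\cH(a',b_0,c_0)-\cH(a,b_0,c_0)
\]
whenever both triples lie in $\cD$. The symmetric statements hold for $\beta_c$.
\item The number $\Phi(c)=\cH(a,c-a,c)-\alpha_c(a)-\beta_c(c-a)$ does not depend on $a$. Moreover $\cH(a,b,c)\le\Phi(c)+\alpha_c(a)+\beta_c(b)$ on $\cD$, and $\Phi(1)\le\gamma-k-\varepsilon$.
\item Put $\varphi_a(b)=\cH(a,b,a+b)$. For $0\le b_1\le b_2\le1-a$,
\[
 \Phi(a+b_2)-\Phi(a+b_1)\ge\varphi_a(b_2)-\varphi_a(b_1)-\beta_{a+b_2}[b_1,b_2]\ge0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply \eqref{eq:sub} to each interval of a partition. For (b), observe that
\[
 \mathsf a_c(a,a')-\mathsf b_c(c-a',c-a)=\cH(a',c-a',c)-\cH(a,c-a,c).
\]
Summing over partitions and taking suprema shows that $\Phi(c)$ is well defined. Next,
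\[
 \cH(a,b,c)-\cH(c-b,b,c)=\mathsf a_c(c-b,a)\le\alpha_c[c-b,a],
\]
which is the second assertion. Apply it at $(1,1,1)$, and use $\cH(1,0,1)=\Phi(1)+\alpha_1(1)$ and $\cH(0,1,1)=\Phi(1)+\beta_1(1)$. Then \eqref{eq:contra} gives the third assertion.

For (c), evaluate both values of $\Phi$ at the same $a$ and use the monotonicity in (a). The last inequality holds because \eqref{eq:sub} gives $\mathsf b_{a+b_2}(b,b')\le\varphi_a(b')-\varphi_a(b)$ for $b\le b'\le b_2$.
\end{proof}

\subsection{The local rule}

\begin{lemma}\label{lem:local}
Fix $0<c\le1$, and put $A=\alpha_c'$ and $B=\beta_c'$. For almost every $(a,b)$ with $a+b<c$ and $A(a),B(b)>0$,
\[
 \Phi'(a+b)\ge\min\{1,A(a)+B(b)\}.
\]
\end{lemma}

\begin{proof}
Fix $a\in(0,c)$ at which $\kappa=A(a)$ exists and is positive. Put
\[
 \Psi(t)=t-\min\{t,(t+\kappa)/2,1\}.
\]
Let $b\in(0,c-a)$ be a point at which $t=\varphi_a'(b)\in[0,2]$ exists. For small $\ell>0$, put
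\[
 p_0=(a,b,a+b),\quad p_L=(a,b+\ell,a+b+\ell),\quad p_P=(a+\ell,b,a+b+\ell),\quad p_*=p_L\vee p_P.
\]
We claim that, as $\ell\to0$,
\begin{equation}\label{eq:claim}
 \cH(p_*)-\cH(p_P)\le\Psi(t)\ell+o(\ell).
\end{equation}

Let $\eta>0$, and take $\epsilon$ from Proposition~\ref{prop:RW}. By differentiability and Lemma~\ref{lem:pot}(a), for all small $\ell<a$ and all $0\le y\le\ell$,
\begin{equation}\label{eq:frost}
\begin{aligned}
 \varphi_a(b+y)-\varphi_a(b)&\ge ty-\epsilon\ell/2,\\
 \cH(a+y,b+\ell,a+b+\ell)-\cH(p_L)&\ge\alpha_c[a,a+y]\ge\kappa y-\epsilon\ell/2.
\end{aligned}
\end{equation}
Fix such an $\ell$, put $\Delta=2^{-\lfloor\ell m\rfloor}$, and let $m\to\infty$.

Call a value of $\bB_p$ \emph{popular} if its probability is at least $2^{-(\cH(p)+o(1))m}$. If this $o(1)$ decays slowly enough, the other values have total probability $o(1)$, by \eqref{eq:flat}. By \eqref{eq:flat} and Markov's inequality, we can fix a popular value of $\bB_{p_0}$ with two properties. At least half of its mass lies on popular values of $\bB_{p_L}$, and it is compatible with at most $2^{(\cH(p_P)-\cH(p_0)+o(1))m}$ values of $\bB_{p_P}$.

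Inside this box, subtract one fixed curve, stretch the horizontal variable by $2^{am}$, and stretch the vertical variable by $2^{(a+b)m}$. The rescaled curves have bounded values and slopes, and second derivatives $O(2^{-am})$. So they lie within $O(\Delta)$ of lines. Up to $O(1)$ values, $\bB_{p_L}$ is now the $\Delta$-cell of the line, and $\bB_{p_P}$ is the $\Delta$-square of the point.

By \eqref{eq:flat} and \eqref{eq:frost}, the law of the line is Frostman down to scale $\Delta$, with exponent $t$ and constant $\Delta^{-\epsilon/2-o(1)}$. Given a popular line, the law of the point is Frostman with exponent $\kappa$ and the same constant. Moreover, each $\Delta$-square then has mass at most $2^{-(\cH(p_*)-\cH(p_L)-o(1))m}$. Proposition~\ref{prop:RW} gives
\[
 \cH(p_P)-\cH(p_0)\ge(t-\Psi(t)-\eta)\ell+\cH(p_*)-\cH(p_L).
\]
Since $\cH(p_L)-\cH(p_0)=t\ell+o(\ell)$, this proves \eqref{eq:claim}.

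If $a+b<c'\le1$ and $\ell$ is small, Lemma~\ref{lem:pot}(a) bounds $\beta_{c'}[b,b+\ell]$ by the left side of \eqref{eq:claim}. Hence, for each $c'\in(a,c]$,
\[
 \beta_{c'}'(b)\le\Psi(\varphi_a'(b))\qquad\text{for almost every }b<c'-a.
\]
Lemma~\ref{lem:pot}(c) now gives $\Phi'(a+b)\ge t-\Psi(t)$ for almost every $b<c-a$, where $t=\varphi_a'(b)$. Taking $c'=c$ gives $B(b)\le\Psi(t)$. Finally, when $\Psi(t)>0$, one has $t-\Psi(t)=\min\{1,\kappa+\Psi(t)\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inc}}

The function $\Phi$ is nondecreasing and $\Phi(0)=0$. Put $g=\max\{0,1-\Phi'\}$, and choose $c\in[0,1]$ maximizing $\int_0^cg-(1-\gamma)c$. Then
\begin{equation}\label{eq:crit}
 \Phi(1)\ge\Phi(c)+\gamma(1-c),\qquad
 \int_{c-y}^cg\ge(1-\gamma)y\quad(0\le y\le c).
\end{equation}
We show that $\Phi(c)\ge\gamma c-k$. Together with \eqref{eq:crit}, this contradicts Lemma~\ref{lem:pot}(b).

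Let $a_0$ and $b_0$ be the largest numbers in $[0,c]$ with $\alpha_c(a_0)=0$ and $\beta_c(b_0)=0$. If $a_0+b_0\ge c$, choose $a\le a_0$ and $b\le b_0$ with $a+b=c$. Then $\Phi(c)=\cH(a,b,c)\ge\gamma c-k$ by \eqref{eq:hyp}.

Otherwise put $h=c-a_0-b_0>0$, and consider $\alpha_c'(a_0+\cdot)$, $\beta_c'(b_0+\cdot)$ and $g(c-\cdot)$ on $[0,h]$. By Lemma~\ref{lem:local} and \eqref{eq:crit}, they satisfy the hypotheses of Lemma~\ref{lem:mann} with $\beta=1-\gamma$. With $a=c-b_0$ and $b=c-a_0$, that lemma gives
\[
 \alpha_c(a)+\beta_c(b)\le\gamma h=\gamma(a+b-c).
\]
Lemma~\ref{lem:pot}(b) and \eqref{eq:hyp} yield $\Phi(c)\ge\cH(a,b,c)-\gamma(a+b-c)\ge\gamma c-k$. \qed

\section{Proof of Theorem~\ref{thm:joint}}

Put $\delta=2^{-n}$ and $\gamma=\min\{3s/2,1\}$. We may assume that $n$ is large. Replace $(X,Y)$ by $(D_nX,D_nY)$, and call its law $\mu$. This changes the entropies by $O(1)$ and preserves the Frostman bounds, up to constants, for intervals of length at least $\delta$. We write $\lessapprox$ for inequality up to a factor $n^{O(1)}$.

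\subsection{The degeneracy curve}

Let $W=f_{xy}f_y-f_xf_{yy}=f_y^2\theta_y$, and let $W^*$ be the corresponding polynomial with $x$ and $y$ interchanged. At least one of them is nonzero. Let $Z$ be the union of the real zero sets of the nonzero polynomials among $f_x,f_y,W,W^*$. Put $r(z)=\min\{1,\operatorname{dist}(z,Z)\}$.

\begin{lemma}\label{lem:curve}
Given $\eta>0$, one can remove from a fixed box containing the support finitely many open vertical and horizontal strips of total $\mu$-mass at most $\eta$, so that the remainder $\mathcal K$ has the following properties. Implied constants may depend on $\eta$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $z\in\mathcal K$ and $r=r(z)>0$. On a disc of radius comparable to $r$ about $z$, each nonzero $\Pi\in\{f_x,f_y,W,W^*\}$ satisfies $|\Pi|\asymp|\Pi(z)|$ and $|\partial^\alpha\Pi|\lesssim r^{-|\alpha|}|\Pi(z)|$ for $|\alpha|\le2$.
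\item For $0<r\le1$, the part of $\{z\in\mathcal K:r(z)\le r\}$ in a vertical or horizontal strip of width $r$ is covered by $O(1)$ squares of side $r$.
\item For each $z\in\mathcal K\setminus Z$, after interchanging $x$ and $y$ if necessary,
\[
 |f_y(z)|\lesssim|f_x(z)|,\qquad r(z)^2|W(z)|/|f_x(z)|\gtrsim r(z)^d.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Remove thin strips about the axis-parallel lines in $Z$. Also remove thin strips through the finitely many points where the rest of the reduced curve is singular or has an axis-parallel tangent. The marginal Frostman bounds make their mass small. Near each remaining point of $Z$, the curve is a smooth arc transverse to both axes. There each $\Pi$ is a nonvanishing function times a power of a defining function. Compactness gives (a) and (b).

If $W$ and $W^*$ are both nonzero, orient the axes so that $|f_y(z)|\le|f_x(z)|$. Otherwise orient them so that $W\not\equiv0$. In that case $\theta$ depends only on $y$, and $|\theta|\asymp1$ on $\mathcal K$.

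Let $(x_0,y_0)$ lie on one of the arcs. Then $W(x_0,\cdot)$ is, up to sign, the Wronskian of $f_x(x_0,\cdot)$ and $f_y(x_0,\cdot)$, and it is not identically zero. The nonzero linear combinations of these two polynomials have two possible vanishing orders $j<j'\le d-1$ at $y_0$. The Wronskian vanishes to order $j+j'-1$. Hence, near the arc, $|\nabla f|\asymp r^j$ and $|W|\asymp r^{j+j'-1}$. So $r^2|W|/|\nabla f|\asymp r^{j'+1}\ge r^d$.
\end{proof}

\subsection{Information classes}

For a sample point $z\in\mathcal K$, define $e_X,e_Y,e_S,e_F$ by rounding to powers of two the probabilities of its values of $X$, $Y$, $S$ and $D_nF$. These probabilities are then comparable to
\[
 \delta^{s+e_X},\qquad\delta^{s+e_Y},\qquad\delta^{s+e_S},\qquad\delta^{s+e_F}.
\]
Let $r=\delta^w$ be $\max\{r(z),\delta\}$ rounded up to a power of two. Classify points by these five numbers and by the orientation in Lemma~\ref{lem:curve}(c).

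Discard the points where one of the four probabilities is below $\delta^3$. Of the $O(n^5)$ remaining classes, discard those of mass below $n^{-6}$. If $s>1/2$, Lemma~\ref{lem:curve}(b) gives $\mu\{z\in\mathcal K:r(z)\le r_0\}\lesssim r_0^{2s-1}$. In this case also discard that set, for a small fixed $r_0$, so that $w=o(1)$. The total discarded mass is $O(\eta)+o(1)$.

We prove that every remaining class $E$ satisfies
\begin{equation}\label{eq:class}
 e_S+e_F+\Lambda(e_X+e_Y)\ge\gamma-s-\varepsilon-o(1).
\end{equation}
The left side is bounded below at all sample points, and $n\,\mathbb E(s+e_X)=H_n(X)+O(1)$, and similarly for the other three. Averaging \eqref{eq:class}, with $\eta$ and $\varepsilon$ small, therefore proves \eqref{eq:main}. The left side of \eqref{eq:main} is at most $2sn+(2+2\Lambda)(M_n^{\rm j}-sn)$, which gives the stated $\Delta$.

Fix $E$. Since \eqref{eq:class} is symmetric, assume that no interchange is needed. The class contains $O(\delta^{-s-e_X})$ values of $x$. By Lemma~\ref{lem:curve}(b), each carries mass $O(\delta^sr^s)$ in $E$. The same holds for $y$. Hence
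\begin{equation}\label{eq:depth}
 sw\le e+o(1),\qquad\text{where }e=\min\{e_X,e_Y\}.
\end{equation}

Tile the plane by squares $Q=I\times J$ of side $c_0r$, where $c_0$ is a small constant. Each $I$ and each $J$ occurs in $O(1)$ squares meeting $E$. So we can choose $Q$ with
\begin{equation}\label{eq:Q}
 \delta^q:=\mu(E\cap Q)\gtrapprox\PP(X\in I)+\PP(Y\in J),\qquad\delta^q>0.
\end{equation}
The Frostman bound gives $q\ge2sw-o(1)$.

\subsection{Two copies and the upper bound}

Let $\mu_0$ be the restriction of $\mu$ to $E\cap Q$. Let $\nu$ be the probability law of a triple $(x,x',y)$ proportional to
\[
 \mu_0(x,y)\,\mu_0(x',y)\,/\,\PP(Y=y).
\]
By Cauchy--Schwarz and \eqref{eq:Q}, the total of these weights is at least $\delta^{2q}/\PP(Y\in J)\gtrapprox\delta^q$. Hence
\begin{equation}\label{eq:nu}
 \nu(x,x',y)\lessapprox\delta^{-q-s-e_Y}\mu_0(x,y)\,\mu_0(x',y).
\end{equation}
Under $\nu$, put $L=(x,x')$ and $P=(x+y,D_nf(x',y))$. Together they determine the triple, whose atoms have mass $\lessapprox\delta^{3s-q-e_Y}$. By \eqref{eq:Q}, each of $x$ and $x'$ takes $\lessapprox\delta^{q-s-e_X}$ values. The point $P$ takes $O(\delta^{-2s-e_S-e_F})$ values. Therefore
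\begin{equation}\label{eq:upper}
 0\le n^{-1}\MI(P;L)\le s+2e_X+e_Y+e_S+e_F-q+o(1).
\end{equation}

Put $\lambda=1$ if $s\le1/2$, and $\lambda=1/2$ if $s>1/2$. Our goal is
\begin{equation}\label{eq:goal}
 s+2e_X+2e_Y+\lambda e+e_S+e_F\ge\gamma(1-dw)+3sw-\varepsilon-o(1).
\end{equation}
This implies \eqref{eq:class}. For $s>1/2$, use $w=o(1)$ and $e\le(e_X+e_Y)/2$. For $s\le1/2$, the right side is $\frac32s-\frac32(d-2)sw-\varepsilon-o(1)$. By \eqref{eq:depth}, the total coefficient of $e_X+e_Y$ is then $\frac52+\frac34(d-2)=\frac{3d}4+1$.

If $dw\ge1$, then \eqref{eq:goal} follows from \eqref{eq:upper}, \eqref{eq:depth} and $q\ge2sw-o(1)$. Assume from now on that $dw<1$. Then $r\asymp r(z)$ on $E$.

\subsection{Rescaling the curves}

The point $(x+y,f(x',y))$ lies on the graph of
\[
 u_L(t)=f(x',t-x),\qquad t\in I+J.
\]
Put $\|u\|_r=\sum_{j\le2}r^j\sup|u^{(j)}|$. Put $\kappa=r^2|W|/|f_x|$, evaluated at a point of $E\cap Q$. By Lemma~\ref{lem:curve},
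\[
 \delta\le r^d\lesssim\kappa\lesssim r|f_x|\lesssim r.
\]
Take two curves $u_1,u_2$, with parameters $(x_i,x_i')\in I\times I$, and any $t_*\in I+J$. Write $v=|u_1(t_*)-u_2(t_*)|$. We claim that
\begin{equation}\label{eq:trans}
\begin{gathered}
 \|u_1-u_2\|_r\lesssim v+\frac\kappa r|x_1-x_2|\lesssim v+r|\dot u_1(t_*)-\dot u_2(t_*)|,\\
 |x_1'-x_2'|\lesssim|x_1-x_2|+v/|f_x|.
\end{gathered}
\end{equation}

Let $\vartheta=f_y/f_x$, so that $|\vartheta|\lesssim1$ and $\vartheta_y=-W/f_x^2$. First move $x$ from $x_1$ to $x_2$ while keeping $u(t_*)$ fixed. This requires $dx'/dx=\vartheta(x',t_*-x)$. For small $c_0$, all points involved stay in the disc of Lemma~\ref{lem:curve}(a). Along this path,
\[
 \frac{d}{dx}u(t)=f_x(x',t-x)\bigl[\vartheta(x',t_*-x)-\vartheta(x',t-x)\bigr].
\]
This function of $t$ has norm $O(\kappa/r)$. Its derivative at $t_*$ is $W/f_x$, which has constant sign and size comparable to $\kappa/r^2$. Then move $x'$ to $x_2'$ with $x$ fixed. It moves by $O(v/|f_x|)$, and the curve changes by $O(v)$ in norm. This proves \eqref{eq:trans}.

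Let $t_0$ be the left endpoint of $I+J$, and define the strip label $\Sigma=\lfloor u_L(t_0)/\kappa\rfloor$. It is a function of $L$. By \eqref{eq:trans}, two curves that come within $O(\kappa)$ of each other at one point are $O(\kappa)$-close in norm. Hence $P$ determines $\Sigma$ up to $O(1)$ values, and
\begin{equation}\label{eq:strip}
 \MI(P;L)\ge H(\Sigma)+\MI(P;L\mid\Sigma)-O(1).
\end{equation}

Within a strip, subtract one of its curves, divide by $\kappa$, and rescale $I+J$ to $[0,1]$. By \eqref{eq:trans}, we obtain a transversal family with a constant independent of $n$, $r$ and the strip. Let $(T,U)$ be the rescaled pair $(x+y,u_L)$. Put $m=\max\{0,\lfloor\log(\kappa/\delta)\rfloor\}$, so that
\[
 (1-dw)n-O(1)\le m\le n+O(1).
\]
Given $\Sigma$, the variables $P$ and $L$ determine $\bB(m,0,m)$ and $\bB(0,m,m)$, respectively, up to $O(1)$ values.

\subsection{The box estimate and the lower bound}

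Fix a strip and a value of $\bB(a,b,\max\{a,b\})$, with $a,b\le m$. Put
\[
 \rho=r2^{-\max\{a,b\}},\qquad R=r2^{-\min\{a,b\}},
\]
so that $R\ge\rho\gtrsim\delta$. By \eqref{eq:close} and \eqref{eq:trans}, on this box $x$ and $x'$ vary by $O(r2^{-b})$, and $x+y$ varies by $O(r2^{-a})$.

For fixed $y$, the variable $x'$ varies by $O(\rho)$. This is clear if $a\le b$. If $a>b$, then $f(x',y)$ varies by $O(\kappa2^{-a}+|f_y|\rho)=O(|f_x|\rho)$, which gives the assertion. Summing \eqref{eq:nu} over $x'$ yields
\[
 \nu(\text{box})\lessapprox\delta^{-q-e_Y}\rho^s\mu_0(V),
\]
where $V$ is the projection of the box to the $(x,y)$-plane.

If $a\le b$, then $V$ lies in an axis-parallel rectangle with sides $O(\rho)$ and $O(R)$. So $\mu_0(V)\lesssim\rho^sR^s$.

If $a>b$, then $V$ lies in a tube of width $O(\rho)$ and length $O(R)$ parallel to $x+y=0$. The class has $O(R^s\delta^{-s-e_Y})$ rows meeting this tube, each of mass $O(\delta^s\rho^s)$ in it. Counting columns as well gives $\mu_0(V)\lesssim\delta^{-e}\rho^sR^s$. Covering the tube by squares also gives $\mu_0(V)\lesssim(R/\rho)^{1-s}\rho^sR^s$. When $s>1/2$, the geometric mean of these two bounds is at most $\delta^{-e/2}(R/\rho)^{s/2}\rho^sR^s$.

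Since $\rho^{2s}R^s(R/\rho)^{s/2}=r^{3s}2^{-3s(a+b)/2}$, in all cases
\[
 \nu(\text{box})\le K2^{-\gamma(a+b)},\qquad K=n^{O(1)}\delta^{3sw-q-e_Y-\lambda e}.
\]
Apply Theorem~\ref{thm:inc} to the conditional law on each strip, with $K$ divided by the probability of that strip. On averaging, this division costs $H(\Sigma)$, which cancels the first term in \eqref{eq:strip}. Thus, for any $\varepsilon>0$,
\[
 n^{-1}\MI(P;L)\ge\gamma(1-dw)+3sw-q-e_Y-\lambda e-\varepsilon-o(1).
\]
Comparison with \eqref{eq:upper} gives \eqref{eq:goal}. \qed

\section{Proof of Theorem~\ref{thm:cond}}

By symmetry assume $s_1\ge s_2$, and put $\gamma=\min\{1,s_1+s_2/2\}$. It suffices to prove
\begin{equation}\label{eq:cgoal}
 3M_n\ge(s_1+s_2+\gamma-\varepsilon)n-O(1).
\end{equation}
Let $X$ and $X'$ be conditionally independent copies given $Y$. For $g=x+y$ or $g=f$, put
\[
 L=(X,\,X'+Y),\qquad P=\bigl(g(X,Y),\,f(X',Y)\bigr).
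\]
Then $H_n(P)+H_n(L)\le H_n(X)+3M_n$. The conditional Frostman bounds give
\[
 H_n(X,X',Y)\ge H_n(X)+(s_1+s_2)n-O(1).
\]

\subsection{Choice of the curve family}

Let $G(y,\sigma)=f(\sigma-y,y)$. Given $L=(x,\sigma)$, the point $P$ lies on the curve $y\mapsto(g(x,y),G(y,\sigma))$. Where $g_y\ne0$, this curve is locally the graph of a function $u_L(t)$, with
\[
 \partial_\sigma u_L=G_\sigma,\qquad\partial_xu_L=-G_yg_x/g_y.
\]
So the map $L\mapsto(u_L(t),\dot u_L(t))$ has nonzero Jacobian where $G_\sigma\ne0$ and
\[
 \partial_y\Bigl(\frac{G_y}{G_\sigma}\cdot\frac{g_x}{g_y}\Bigr)\ne0.
\]
Here $G_y/G_\sigma=1/\theta(\sigma-y,y)-1$, which is not identically zero. If the displayed derivative vanishes identically for $g=x+y$, then $\theta$ is a function of $x+y$. If it also vanishes identically for $g=f$, then $\theta$ is independent of $y$, and hence constant. This is excluded, so we can choose $g$ for which the derivative is not identically zero.

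Let $\Pi(x,x',y)$ be the product of the numerator of this derivative with $g_x$, $g_y$, $G_y$ and $G_\sigma$. It is a nonzero polynomial. We have $\PP(|\Pi(X,X',Y)|\le\rho)\to0$ as $\rho\to0$, uniformly over the admissible laws. Indeed, a monic polynomial of degree $j$ has modulus at most $\rho$ only within distance $\rho^{1/j}$ of its roots. Apply this successively in $x'$, $x$ and $y$, passing to leading coefficients and using the Frostman bounds.

Given $\eta>0$, we can therefore discard an event of probability at most $\eta$ and partition the rest into finitely many small charts, independent of $n$. On each chart, the curves form a transversal family after an affine rescaling of $t$, and
\[
 \|u_{L_1}-u_{L_2}\|_{C^2}\asymp|L_1-L_2|.
\]
Moreover, on each chart $(P,L)$ is a bi-Lipschitz function of $(X,X',Y)$, and $g_x(X,Y)$ and $f_x(X',Y)$ are bounded away from zero. It follows that
\[
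 H_n(P,L)\ge H_n(X,X',Y)-3\eta n-O(1).
\]

\subsection{Application of the incidence inequality}

Within a chart, a value of $\bB(a,b,\max\{a,b\})$ determines $L$ to precision $O(2^{-b})$ and $g(X,Y)$ to precision $O(2^{-a})$. If $a>b$, it also determines $P$ to precision $O(2^{-a})$. In either case it confines $Y$ to an interval of length $O(2^{-\min\{a,b\}})$. Given $Y$, it confines each of $X$ and $X'$ to an interval of length $O(2^{-\max\{a,b\}})$. Its probability is therefore
\[
 \lesssim2^{-s_2\min\{a,b\}-2s_1\max\{a,b\}}\le2^{-\gamma(a+b)}.
\]
Apply Theorem~\ref{thm:inc} with $m=n$ on each chart, and average. The chart label has entropy $O(1)$, so
\[
 \MI(D_nP;D_nL)\ge(1-\eta)(\gamma-\eta)n-O(1).
\]
Inserting these estimates into $H_n(P)+H_n(L)=H_n(P,L)+\MI(D_nP;D_nL)$ gives \eqref{eq:cgoal} when $\eta$ is small. \qed

\section{Examples and obstructions}

For $0<\rho\le1$, let $\pi_\rho$ be the uniform law on $\{j/N:0\le j<N\}+[0,\rho/2]$, where $N=\lceil\rho^{-s}\rceil$. It is $s$-Frostman with an absolute constant. As before, $\delta=2^{-n}$.

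\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $w=1/(d-1)$ and $r=\delta^w$. Let $T$ be uniform on $\{j/N:0\le j<N\}$, with $N=\lceil r^{-2s}\rceil$. Let $U,V$ have law $\pi_{\delta/r}$, and take $T,U,V$ independent. Set
\[
 X=T+rU,\qquad Y=-T+rV.
\]
Since $2s\le1$, an interval of length $\rho\ge r$ has $T$-mass $O(\rho^{2s})$. If $|I|,|J|\ge r$, this gives $\PP(X\in I,Y\in J)\lesssim\min\{|I|,|J|\}^{2s}$. If $\min\{|I|,|J|\}<r$, only $O(1)$ values of $T$ contribute, and the probability is
\[
 \lesssim r^{2s}(|I|/r)^s(|J|/r)^s.
\]
So the pair is jointly Frostman with an absolute constant. We have $S=r(U+V)$ and $|F|\lesssim r^{d-1}=\delta$. Counting cells gives
\[
 H_n(X),H_n(Y)\le s(1+w)n+O(1),\qquad H_n(S)\le s(1-w)n+O(1),\qquad H_n(F)=O(1).
\]
Thus \eqref{eq:main} forces $1-w+2\Lambda w\ge5/2$, that is, $\Lambda\ge(3d-1)/4$. This proves (i).

For (ii), independent variables with law $\pi_\delta$ have $H_n(X),H_n(Y),H_n(S)\le sn+O(1)$ and $H_n(F)\le2sn+O(1)$. Mix this law with the preceding one, giving the preceding one weight $p=1/(2+w)$. The Frostman bound is preserved, and $2(1-p)=1+pw$. All four entropies are then at most $s(1+pw)n+O(1)$, and $pw=1/(2d-1)$.
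\end{proof}

Mixtures are used for the same purpose in \cite{I2}, where the better upper bound $s/5$ is obtained for $d=2$. The next example shows that the conditional coefficient $(1+2s)/3$ cannot hold for any $s<2/5$.

\begin{proposition}\label{prop:half}
For $0<s<1$ and every $n$, there are independent $(s,C)$-Frostman variables, with $C$ absolute, such that $H_n(X+Y),H_n(XY)\le\frac32sn+O(1)$.
\end{proposition}

\begin{proof}
Let $N=\lceil\delta^{-s/2}\rceil$. Let $X$ and $Y$ be independent copies of
\[
 \frac aN\Bigl(1+\sqrt\delta\,\frac bN\Bigr)+\delta\omega,
\]
where $a\in[N,2N)$ and $b\in[0,N)$ are uniform integers, $\omega$ is uniform on $[0,1]$, and the three are independent. An interval of length $\rho$ has mass $O(\rho+N^{-1})$ if $\rho\ge\sqrt\delta$. It has mass $O(N^{-1}\rho/\sqrt\delta+N^{-2})$ if $\delta\le\rho\le\sqrt\delta$, and $O(N^{-2}\rho/\delta)$ if $\rho\le\delta$. In each case this is $O(\rho^s)$. Up to $O(\delta)$, the sum is determined by $(a+a',ab+a'b')$ and the product by $(aa',b+b')$. Each of these pairs takes $O(N^3)$ values.
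\end{proof}

\begin{proposition}\label{prop:exc}
Let $f\in\mathfrak E_3$, $0<s<1$ and $\varepsilon>0$. There are independent $(s,C)$-Frostman variables, for some $C=C(f,s,\varepsilon)$, such that $M_n^{\rm j}\le(s+\varepsilon)n+O(1)$ for all $n$. Hence a positive gain independent of the Frostman constant exists if and only if $f\notin\mathfrak E_3$.
\end{proposition}

\begin{proof}
By symmetry, write $f=h(x+\lambda y)$. Let $\eta>0$, and consider
\[
 G=\Bigl\{\sum_{i<k}m_i\lambda^i:m_i\in\mathbb Z,\ 0\le m_i<N\Bigr\}.
\]
If $\lambda$ is algebraic, let $k$ be its degree, as in \cite{I1}. Otherwise take $k$ large, in the spirit of Konyagin and {\L}aba \cite{KL}. Then $|G|=N^k$. The sets $G+G$ and $G+\lambda G$ have size $O_\lambda(N^k)$ in the first case and at most $(2N)^{k+1}$ in the second. For large $N$, both have size at most $|G|^{1+\eta}$.

Choose $s<s'<1$, and put $\rho=|G|^{-1/s'}$. Let $t_j$ be uniform on $[1,2]$ and $g_j$ uniform on $G$, all independent. For fixed $(t_j)$, let $\mu$ be the law of $\sum_{j\ge0}\rho^jt_jg_j$. For two digit sequences that first differ at the index $j$, integrate in $t_j$. This gives
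\[
 \mathbb E\iint|x-x'|^{-s}\,d\mu(x)\,d\mu(x')\lesssim\sum_j|G|^{-j}\rho^{-sj}<\infty.
\]
Fix $(t_j)$ with finite energy. Restrict $\mu$ to a set of positive measure on which its $s$-potential is bounded, and normalize. The resulting law is $s$-Frostman. If $A$ is its support, each of $A$, $A+A$ and $A+\lambda A$ is covered by $|G|^{(1+\eta)j}$ intervals of length $O(\rho^j)$. Two independent copies therefore satisfy $M_n^{\rm j}\le(1+\eta)s'n+O(1)$. Take $\eta$ small and $s'$ close to $s$. A dilation places the example in any prescribed neighborhood of the origin.
\end{proof}

\end{document}
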